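\documentclass{amsart}

\usepackage{hyperref}
\usepackage{enumerate}
\usepackage{mathrsfs}

\theoremstyle{plain}
    \newtheorem{theorem}{Theorem}[section]
    \newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
    \newtheorem*{remark}{Remark}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Tamb}{\mathrm{Tamb}}
\newcommand{\LTamb}{\mathrm{LTamb}}
\newcommand{\LD}{\mathrm{L}\mathscr{D}}
\newcommand{\ox}{\otimes}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cl}[3]{[\,#1\mid #2\mid #3\,]}

\begin{document}

\title{From doubles to centres by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{monoidal centre, Tambara module, double, Day convolution}

\begin{abstract}
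For a closed monoidal $\V$-category $\A$, Pastro and Street identified the
centre and the lax centre of $[\A,\V]$ with $\V$-categories of Tambara
modules, and with functor $\V$-categories on localizations of the double
$\D\A$. We give a short proof of their theorem over the same general base. A
single formula, supplied by the Yoneda lemma, identifies $\V$-functors on the
double both with Tambara modules and with $\V$-functors $\A^\op\to[\A,\V]$
that laxly preserve a left and a right action. If the left action is preserved
up to isomorphism then it can be cancelled, and what remains is an object of
the lax centre. No monads or comonads are used, and the one-sided and
two-sided cases are proved together.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Tambara module} on a monoidal $\V$-category $\A$ is a $\V$-functor
$\A^\op\ox\A\to\V$ whose elements can be tensored on either side with objects
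of $\A$, as the morphisms of $\A$ can. Tambara~\cite{Tamb} used these modules
to describe the centre of the convolution category $[\A,\V]$ when $\A$ is
linear and autonomous. Pastro and Street~\cite{PS} showed, for general $\V$
and $\A$, that they are the $\V$-valued $\V$-functors on a certain
$\V$-category $\D\A$, the double of $\A$. For closed $\A$, their main theorem
\cite[Theorem~6.2]{PS} gives equivalences
\[
[\D_{ls}\A,\V]\simeq\Tamb_{ls}(\A)\simeq\Z_l[\A,\V],\qquad
[\D_s\A,\V]\simeq\Tamb_s(\A)\simeq\Z[\A,\V],
\]
together with a one-sided version. Here $\D_{ls}\A$ and $\D_s\A$ are
localizations of $\D\A$, and the middle terms consist of the left strong and
the strong modules.

Our aim is a simpler proof of this theorem, which appears below as
Theorem~\ref{thm:main}. The simplification has three sources.
\begin{enumerate}
\item Left and right tensoring are treated as one action. There is then one
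associativity law, and the one-sided theorem needs no separate proof.

\item The Yoneda lemma is applied to the homs of the double in two ways
(Proposition~\ref{prop:yoneda}). This one step replaces the translation of
axioms in \cite[Proposition~3.1]{PS} and also the passage through comonads, a
distributive law, adjoint monads and Kleisli objects in \cite[\S\S5--6]{PS}.

\item A module is regarded as a $\V$-functor $\A^\op\to[\A,\V]$. The comparison
with the centre then comes down to one identity
(Proposition~\ref{prop:cayley}), which yields the central structure, its
coherence and the required isomorphism of modules all at once.
\end{enumerate}
We take definitions from \cite{PS}, but none of its results.

The ingredients have precedents. The families $\alpha$ and $\beta$ and the
Cayley functor are those of \cite{PS}. Doubles for general actions are known as
categories of optics, and the idea of comparing them with Tambara modules on
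representatives of the coend comes from the set-based work of
Riley~\cite[\S5]{Riley} and Vertechi~\cite[Theorem~2]{Vert}. The enriched
treatments of Clarke et al.~\cite{Clarke} and of Yue, Bai, Wu and
Lan~\cite{YBWL} work with comonads or promonads. Our cancellation is a lax
form of the classical argument that the centre of a monoidal category consists
of its bimodule endofunctors; see \cite[\S7.13]{EGNO}. In the one-sided linear
case, Stroi\'nski~\cite{Stro} has already related the Cayley functor to module
endofunctors. For an approach to centres through pseudomonoids, see L\'opez
Franco~\cite{LF}. The contribution of this note is to arrange these ideas so
that two elementary arguments prove the whole enriched theorem.

\section{Centres and actions}\label{sec:centres}

Let $\V$ be a complete and cocomplete symmetric monoidal closed category, and
let $\A$ be a small closed monoidal $\V$-category. We write the tensor product
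of $\A$ as juxtaposition, with unit $I$, and its internal homs as in
\[
    \A(AXB,Y)\cong\A(X,{}^BY^A).
\]
As in \cite{PS}, associativity and unit constraints are suppressed, along with
the isomorphisms they induce between iterated internal homs. ``Natural'' always
means $\V$-natural, in the ordinary or the extraordinary sense.

For $F\in[\A,\V]$, define $AFB\in[\A,\V]$ by
\[
    (AFB)(Y)=F({}^BY^A),
\]
omitting $A$ or $B$ when it is $I$. This is the Day convolution
$\A(A,-)*F*\A(B,-)$. It gives commuting left and right actions of $\A^\op$ on
$[\A,\V]$; that is, $A'(AFB)B'=(A'A)F(BB')$.

Throughout, $B$ and $B'$ range over a monoidal $\V$-category $\B$. In the
\emph{two-sided case}, $\B=\A$. In the \emph{one-sided case}, $\B$ is the unit
$\V$-category, whose only object we identify with $I$. Let $\Z_\B$ consist of
the pairs $(F,\theta)$, where $F\in[\A,\V]$ and $\theta_B:FB\to BF$ is a natural
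family with $\theta_I=1$ and
\begin{equation}\label{eq:hex}
    \theta_{BB'}=B\theta_{B'}\circ\theta_BB'.
\end{equation}
A morphism $(F,\theta)\to(F',\theta')$ is a morphism $u:F\to F'$ such that
\begin{equation}\label{eq:zmor}
    Bu\circ\theta_B=\theta'_B\circ uB.
\end{equation}
In the one-sided case $\Z_\B$ is just $[\A,\V]$. In the two-sided case it is the
\emph{lax centre} $\Z_l[\A,\V]$, in the form given in \cite[\S2]{PS}, and the
pairs with $\theta$ invertible make up the \emph{centre} $\Z[\A,\V]$. (It is
enough to give $\theta$ on representables, because convolution is cocontinuous
in each variable.)

Two conventions take care of the enrichment. First, in every $\V$-category $\E$
that we compare, an object $T$ is a $\V$-valued $\V$-functor, possibly with
extra structure, and the hom-object is the equalizer expressing preservation of
that structure. Thus, for $W\in\V$, the pointwise product $W\ox T$ inherits the
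structure, and morphisms $W\to\E(T,T')$ in $\V$ correspond to morphisms
$W\ox T\to T'$ in $\E$, compatibly with composition. By the Yoneda lemma, an
equivalence of underlying categories that commutes with the operations $W\ox-$
is therefore an equivalence of $\V$-categories. All our comparison functors
commute with these operations, since they are given by reindexing. So we need
only discuss objects and morphisms.

Second, we name morphisms out of tensor products of hom-objects by formulas in
``elements'' $f,g,\dots$. Each such variable occurs exactly once on each side of
an equation, so the equation is one between morphisms of $\V$. No further
assumption on $\V$ is involved.

\section{Tambara modules and doubles}

Make $\M=\A\ox\B$ monoidal by $(A',B')(A,B)=(A'A,BB')$, and denote its unit by
$I$ too. It acts on $\A$. For $M=(A,B)$ we put
\[
    MX=AXB\qquad\text{and}\qquad Y^M={}^BY^A,
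\]
so that $N(MX)=(NM)X$ and $(Y^N)^M=Y^{NM}$. The transpose of $g:MX\to Y$ is
written $\bar g:X\to Y^M$, and the evaluation is $e:M(Y^M)\to Y$.

A \emph{Tambara structure} on a $\V$-functor $T:\A^\op\ox\A\to\V$ is a family
\[
    \alpha_M:T(X,Y)\to T(MX,MY),
\]
natural in $M$, $X$ and $Y$, with $\alpha_I=1$ and
$\alpha_N\circ\alpha_M=\alpha_{NM}$. Morphisms are the natural transformations
that commute with $\alpha$. This defines $\Tamb_\B$. In the one-sided case it is
the $\V$-category $\LTamb(\A)$ of left Tambara modules. In the two-sided case it
is $\Tamb(\A)$: since $(A,B)=(A,I)(I,B)=(I,B)(A,I)$, to give $\alpha$ is to give
commuting left and right structures $\alpha_{(A,I)}$ and $\alpha_{(I,B)}$.

The \emph{double} $\D_\B$ has the objects of $\A^\op\ox\A$ and the homs
\[
    \D_\B((X,Y),(U,V))=\int^{M}\A(U,MX)\ox\A(MY,V).
\]
Write $\cl fMg$ for the image of $f\ox g$ under the coprojection at $M$. The
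relation imposed by the coend is
\begin{equation}\label{eq:slide}
    \cl{hX\circ f}{N}{g}=\cl{f}{M}{g\circ hY}\qquad(h:M\to N).
\end{equation}
Identities are $\cl1I1$, and composition is
\begin{equation}\label{eq:comp}
    \cl{f'}{N}{g'}\circ\cl fMg=\cl{Nf\circ f'}{NM}{g'\circ Ng}.
\end{equation}
This respects \eqref{eq:slide} in each factor, because the action is a
$\V$-functor of two variables, and both bracketings of a triple composite give
the same expression. In our two cases, $\D_\B$ is the left double $\D_l\A$ and
the double $\D\A$ of \cite[\S6]{PS}; formula \eqref{eq:comp} is their Kleisli
composition written out. Let $j:\A^\op\ox\A\to\D_\B$ be the identity-on-objects
$\V$-functor with $j(f,g)=\cl fIg$.

\begin{proposition}\label{prop:yoneda}
For a $\V$-functor $T:\A^\op\ox\A\to\V$, the formula
\begin{equation}\label{eq:key}
    \tilde T\cl fMg=T(f,g)\circ\alpha_M=T(f,1)\circ\beta_M\circ T(1,\bar g)
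\end{equation}
determines bijections between
\begin{enumerate}[{\upshape (a)}]
\item $\V$-functors $\tilde T:\D_\B\to\V$ with $\tilde Tj=T$;
\item Tambara structures $\alpha$ on $T$; and
\item families $\beta_M:T(X,Y^M)\to T(MX,Y)$, natural in $M$, $X$ and $Y$, with
$\beta_I=1$ and $\beta_N\circ\beta_M=\beta_{NM}$.
\end{enumerate}
A natural transformation $T\to T'$ that respects one of these structures
respects all three. In particular, $[\D_\B,\V]\cong\Tamb_\B$.
\end{proposition}

\begin{proof}
Ignore the unit and composition laws at first. By the definition of the coend,
a candidate for the effect of $\tilde T$ on homs is a family
\[
    \A(U,MX)\ox\A(MY,V)\longrightarrow\V(T(X,Y),T(U,V))
\]
natural in all five variables. The Yoneda lemma says that a natural family out
of a representable is freely determined by its value at the identity, and that
this correspondence preserves and reflects naturality in the remaining
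variables \cite[\S\S1.8--1.9]{Kelly}. Applied in $U$ and $V$, it turns our family
into $\alpha$. Applied in $U$ and $Y$, after replacing $\A(MY,V)$ by
$\A(Y,V^M)$, it turns the same family into $\beta$. For instance,
\eqref{eq:slide} becomes $T(hX,1)\circ\alpha_N=T(1,hY)\circ\alpha_M$ in the first
case and $T(hX,1)\circ\beta_N=\beta_M\circ T(1,V^h)$ in the second. So
\eqref{eq:key} gives bijections between the three kinds of natural family.

Taking $M=I$ shows that the conditions $\tilde Tj=T$, $\alpha_I=1$ and
$\beta_I=1$ are equivalent; the first includes preservation of identities. Next,
write $\cl{f''}{NM}{g''}$ for the composite \eqref{eq:comp}, and note that
$\overline{g''}=(\overline{g'})^M\circ\bar g$. Naturality of $\alpha$ and $\beta$
gives
\begin{align*}
\tilde T\cl{f'}N{g'}\circ\tilde T\cl fMg
    &=T(f'',g'')\circ\alpha_N\circ\alpha_M\\
    &=T(f'',1)\circ\beta_N\circ\beta_M\circ T(1,\overline{g''}).
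\end{align*}
Compare this with \eqref{eq:key} for $\cl{f''}{NM}{g''}$. Either of the laws
$\alpha_N\circ\alpha_M=\alpha_{NM}$ and $\beta_N\circ\beta_M=\beta_{NM}$ makes
$\tilde T$ preserve composition. Conversely, if it does so, we recover the first
law by taking $f,f',g,g'$ to be identities, and the second by taking
$f,f',\bar g,\overline{g'}$ to be identities.

Finally, a natural transformation that commutes with $\alpha$ or with $\beta$
commutes with $\tilde T$, by \eqref{eq:key}. The converse holds because
$\alpha_M=\tilde T\cl1M1$ and $\beta_M=\tilde T\cl1Me$.
\end{proof}

The comparison of (a) with (b) makes no use of internal homs, so
$[\D\A,\V]\cong\Tamb(\A)$ for every small monoidal $\V$-category $\A$.

The morphisms $\beta_{(A,I)}$ and $\beta_{(I,B)}$ are the $\beta_l$ and $\beta_r$
of \cite{PS}. A module is \emph{left strong} if all the former are invertible,
\emph{right strong} if all the latter are, and \emph{strong} if it is both. The
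left strong modules form the full sub-$\V$-categories $\LTamb_s(\A)$ of
$\LTamb(\A)$ and $\Tamb_{ls}(\A)$ of $\Tamb(\A)$. The strong two-sided modules
form $\Tamb_s(\A)$.

\section{The Cayley equivalence}

Put $T_X=T(X,-)$, so that $T(X,{}^BY^A)=(AT_XB)(Y)$. By
Proposition~\ref{prop:yoneda}(c), an object of $\Tamb_\B$ is a $\V$-functor
$X\mapsto T_X$ from $\A^\op$ to $[\A,\V]$, together with a natural family
\[
    \beta_{A,X,B}:AT_XB\to T_{AXB}
\]
satisfying $\beta_{I,X,I}=1$ and
\begin{equation}\label{eq:assoc}
    \beta_{A'A,X,BB'}=\beta_{A',AXB,B'}\circ A'\beta_{A,X,B}B'.
\end{equation}
A morphism is a natural family $\phi_X:T_X\to T'_X$ satisfying
\begin{equation}\label{eq:tmor}
    \phi_{AXB}\circ\beta_{A,X,B}=\beta'_{A,X,B}\circ A\phi_XB.
\end{equation}

Given $F\in[\A,\V]$ and any natural family $\theta_B:FB\to BF$ with $\theta_I=1$,
define $\Upsilon(F,\theta)$ by
\[
    T_X=XF,\qquad\beta_{A,X,B}=AX\theta_B:AXFB\to AXBF.
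\]
For these data, \eqref{eq:assoc} is the result of acting on \eqref{eq:hex} by
$A'AX$ on the left. Since $A'$, $A$ and $X$ may all be $I$, the two conditions
are equivalent. Hence \emph{$\Upsilon(F,\theta)$ is a Tambara module exactly when
$(F,\theta)$ belongs to $\Z_\B$.} It is then left strong, as $\beta_{A,X,I}=1$.
Since $\beta_{I,X,B}=X\theta_B$, it is right strong exactly when $\theta$ is
invertible.

\begin{proposition}\label{prop:cayley}
The assignments $(F,\theta)\mapsto\Upsilon(F,\theta)$ and $u\mapsto(Xu)_X$ define
an equivalence from $\Z_\B$ to the full sub-$\V$-category of left strong modules
in $\Tamb_\B$.
\end{proposition}

\begin{proof}
Let $\phi:\Upsilon(F,\theta)\to\Upsilon(F',\theta')$ be a morphism. Setting
$X=B=I$ in \eqref{eq:tmor} gives $\phi_A=Au$, where $u=\phi_I$. For a family of
this form, \eqref{eq:tmor} is the result of acting on \eqref{eq:zmor} by $AX$ on
the left, so these two conditions are equivalent. Thus $\Upsilon$ is well
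defined and fully faithful.

Now let $T$ be left strong, and put
\[
F=T_I,\qquad\kappa_X=\beta_{X,I,I}:XF\xrightarrow{\ \cong\ }T_X,\qquad
\theta_B=\kappa_B^{-1}\circ\beta_{I,I,B}:FB\to BF.
\]
The families $\kappa$ and $\theta$ are natural, and $\theta_I=1$. We have
\begin{align*}
\beta_{A,X,B}\circ A\kappa_XB
    &=\beta_{AX,I,B}\\
    &=\beta_{AX,B,I}\circ AX\beta_{I,I,B}\\
    &=\beta_{AX,B,I}\circ AX\kappa_B\circ AX\theta_B\\
    &=\kappa_{AXB}\circ AX\theta_B,
\end{align*}
where the third equality is the definition of $\theta$ and the others are
instances of \eqref{eq:assoc}. So the isomorphism $\kappa$ carries the family
$AX\theta_B$ to $\beta$. The former family therefore inherits \eqref{eq:assoc}
from the latter. It follows that $(F,\theta)$ belongs to $\Z_\B$ and that
$\kappa:\Upsilon(F,\theta)\to T$ is an isomorphism of Tambara modules.
\end{proof}

\section{Fractions}

For a set $\Sigma$ of morphisms in a small $\V$-category $\C$, let
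$Q:\C\to\C[\Sigma^{-1}]$ be the universal $\V$-functor that inverts them. It is
obtained by a pushout replacing each arrow in $\Sigma$ by an isomorphism; this
exists because the category of small $\V$-categories is
cocomplete~\cite{Wolff}. Composition with $Q$ identifies $[\C[\Sigma^{-1}],\V]$
with the full sub-$\V$-category of $[\C,\V]$ on the $\V$-functors that invert
$\Sigma$. On objects this is the universal property. On morphisms it is the same
property, applied to $\V$-functors into the $\V$-category of arrows of $\V$.

Consider the morphisms
\[
    b_M=\cl1Me:(X,Y^M)\to(MX,Y)
\]
of $\D_\B$. Let $\Sigma_l$ consist of those with $M=(A,I)$, and $\Sigma_r$ of those
with $M=(I,B)$. The localizations considered in \cite{PS} are
\[
\LD\A=\D_l\A[\Sigma_l^{-1}],\qquad
\D_{ls}\A=\D\A[\Sigma_l^{-1}],\qquad
\D_s\A=\D\A[(\Sigma_l\cup\Sigma_r)^{-1}].
\]

\begin{theorem}[Pastro--Street]\label{thm:main}
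Every small closed monoidal $\V$-category $\A$ gives rise to the following
equivalences of $\V$-categories:
\begin{itemize}
\item $[\LD\A,\V]\simeq\LTamb_s(\A)\simeq[\A,\V]$;
\item $[\D_{ls}\A,\V]\simeq\Tamb_{ls}(\A)\simeq\Z_l[\A,\V]$;
\item $[\D_s\A,\V]\simeq\Tamb_s(\A)\simeq\Z[\A,\V]$.
\end{itemize}
\end{theorem}

\begin{proof}
In Proposition~\ref{prop:yoneda} we have $\tilde T(b_M)=\beta_M$. So $\tilde T$
inverts $\Sigma_l$ exactly when $T$ is left strong, and inverts $\Sigma_r$ exactly
when $T$ is right strong. This gives the left-hand equivalence in each line. The
right-hand equivalences in the first two lines are
Proposition~\ref{prop:cayley} in the one-sided and the two-sided case. The
second restricts to the third, since $\Upsilon(F,\theta)$ is right strong exactly
when $\theta$ is invertible.
\end{proof}

If $\A$ is autonomous, no localization is needed. Each $M\in\M$ then has a dual
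$M^*$, with unit $\eta:I\to M^*M$ and counit $\varepsilon:MM^*\to I$. We may take
$Y^M=M^*Y$ and $b_M=\cl1M{\varepsilon Y}$. Put $c=\cl{\eta X}{M^*}1$. By
\eqref{eq:comp}, \eqref{eq:slide} and the triangle identities,
\begin{align*}
c\circ b_M&=\cl{\eta X}{M^*M}{M^*\varepsilon Y}
    =\cl1I{M^*\varepsilon Y\circ\eta M^*Y}=1,\\
b_M\circ c&=\cl{M\eta X}{MM^*}{\varepsilon Y}
    =\cl{\varepsilon MX\circ M\eta X}I1=1.
\end{align*}
Thus every Tambara module is strong, and $\Z[\A,\V]\simeq[\D\A,\V]$.

The promonoidal structures are obtained by transport, as in \cite{PS}. For small
$\C$, a monoidal structure on $[\C,\V]$ that is cocontinuous in each variable is
the convolution for a promonoidal structure on $\C$, found by restricting to
representables~\cite{Day}. The tensor products of $\Tamb(\A)$ (composition of
modules), of $\Z_l[\A,\V]$ and of $\Z[\A,\V]$ are cocontinuous in each variable,
since they and all colimits are computed on the underlying $\V$-functors. Hence
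$\D\A$, $\D_{ls}\A$ and $\D_s\A$ carry promonoidal structures for which their
functor $\V$-categories are monoidally equivalent to these three. The lax
braiding of the lax centre and the braiding of the centre transport in the same
way.

\begin{remark}
It is noted in \cite{PS} that $\LD\A$ is Morita equivalent to $\A$. In fact the
$\V$-functor $K:\A\to\LD\A$ with $KY=(I,Y)$ is an equivalence. Restriction along
$K$ is $T\mapsto T_I$, which is an equivalence by the proof above. So is its left
adjoint, which sends $\A(Y,-)$ to $\LD\A(KY,-)$; hence $K$ is fully faithful. It is
essentially surjective because $b_{(X,I)}:(I,Y^X)\to(X,Y)$ has been inverted.
\end{remark}

\end{document}
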